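\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newcommand{\oh}{{\mathcal{O}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\pagestyle{headings}
\title{Base Point Freeness of Relative Pluricanonical Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Lee's theorem that $\omega_{X/S}^{\otimes m}$ is
globally generated for $m\ge2$ when $X\to S$ is a relatively minimal fibration
of genus $g\ge2$ over any discrete valuation ring. The proof uses duality on one
subcurve of the special fiber and is the same for perfect and imperfect residue
fields. We also lower Lee's bound for the degrees of the generators of the
relative canonical ring from five to four.
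\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge2$. By Riemann--Roch a line
bundle of degree at least $2g$ on $C$ has no base point, and this applies to
$\omega_C^{\otimes m}$ for every $m\ge2$. J.~Lee \cite[Theorem 7]{lee} extended
the last fact to degenerating families:

\begin{quote}
If $f\colon X\to S$ is a regular, relatively minimal fibration of genus $g\ge2$
over a discrete valuation ring, then $\omega_{X/S}^{\otimes m}$ is generated by
global sections for each $m\ge2$.
\end{quote}

\noindent Lee deduced that the relative canonical ring
$\mathcal R(f)=\bigoplus_{m\ge0}f_*\omega_{X/S}^{\otimes m}$ needs no generators
beyond degree $5$. Over $\mathbb C$, K.~Konno \cite{konno} had obtained the
bound $4$.

Lee's proof adds the components of the special fiber one at a time. It divides
into many cases, and the hardest of them, in residue characteristic $2$, uses
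the classification of configurations of $(-2)$-curves and their fundamental
cycles. Y.~Gu \cite[Proposition 3.4]{gu} found a short proof for \emph{perfect}
residue fields. It rests on a criterion of F.~Catanese, M.~Franciosi, K.~Hulek
and M.~Reid (\cite{cf}, \cite[Theorem 1.1]{cfhr}):

\begin{quote}
On a projective Cohen--Macaulay curve over an algebraically closed field, a line
bundle is globally generated if its degree on each generically Gorenstein
subcurve $B$ is at least $2p_a(B)$.
\end{quote}

\noindent Over a general residue field $k$, the argument behind this criterion
attaches to a base point $x$ a subcurve $B$ with
$(m-1)K_{X/S}\cdot B-B^2\le[k(x):k]$. This is no contradiction when $x$ has large
degree, and an inseparable extension of $k$ making $x$ rational can destroy the
regularity of $X$. For imperfect $k$ we know of no proof other than Lee's.

In this paper we replace $[k(x):k]$ by $h^0(\oh_B)$ in that inequality. We take
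$B$ minimal among the subcurves on which $x$ is a base point. Duality then shows
that $H^0(\oh_B)$ is a field and that $K_{X/S}\cdot B-B^2\le h^0(\oh_B)$. But the
left side is a positive multiple of $2h^0(\oh_B)$. This proves the whole theorem,
with no division into cases, no study of $(-2)$-curves, and no appeal to the
criterion above. In Section 5 we use it to establish Konno's bound $4$ over every
discrete valuation ring.

Several ingredients come from the papers just mentioned, and we prove each of
them here. The positivity and parity in Lemma \ref{pos} are those used by Gu.
Lemma \ref{inj} is a variant of the automatic adjunction of
\cite[Lemma 2.4]{cfhr}. Lemma \ref{van} is \cite[Lemma 2.1]{cf} and
\cite[Lemma 4]{lee}. The comparison with $h^0(\omega_B)$ in the last step of the
main proof is the one Lee makes for integral curves in \cite[Lemma 3]{lee}. What
we add is the choice of $B$ and the proof that $H^0(\oh_B)$ embeds in $k(x)$,
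which make that comparison work on a reducible, nonreduced curve.

\section{Statement of the Problem}

\subsection{Settings}

Let $R$ be a discrete valuation ring, $t$ a uniformizer, $k=R/(t)$ and
$S=\Spec R$. We fix a flat proper morphism $f\colon X\to S$, with special fiber
$X_0$, and assume:

\begin{enumerate}
\item $X$ is regular of dimension two;
\item the generic fiber is a geometrically irreducible curve, of arithmetic genus
$g\ge2$;
\item $X_0$ contains no $(-1)$-curve, that is, no curve
$C\cong\mathbb P^1_{k'}$ with $C^2=-[k':k]$.
\end{enumerate}

A \emph{subcurve} is a divisor $B$ with $0<B\le X_0$. As a scheme it is
projective over $k$ and has no embedded points. Its \emph{components} are the
prime divisors $C\le B$. Dimensions, Euler characteristics and intersection
numbers are taken over $k$. We choose a divisor $K$ with
$\oh_X(K)\cong\omega_{X/S}$, and for a divisor $L$ on $X$ we abbreviate
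$H^i(B,\oh_B(L))$ to $H^i(B,L)$.

We use the following standard facts, for which see
\cite[\S\S6.4, 7.3, 9.1, 9.3]{liu}.

\begin{itemize}
\item[(a)] \emph{Duality and adjunction.} For a subcurve $B$, the sheaf
$\omega_B=\oh_B(K+B)$ is dualizing: $H^1(B,\F)^*\cong\Hom(\F,\omega_B)$,
functorially in the coherent sheaf $\F$. As $X_0$ is principal,
$\omega_{X_0}\cong\oh_{X_0}(K)$.
\item[(b)] \emph{Riemann--Roch.} We have $\chi(\oh_B(L))=L\cdot B+\chi(\oh_B)$
and $2\chi(\oh_B)=-(K+B)\cdot B$. Also $K\cdot X_0=2g-2>0$.
\item[(c)] \emph{Zariski's lemma.} The fiber $X_0$ is connected. Every subcurve
satisfies $X_0\cdot B=0$ and $B^2\le0$, and $B^2=0$ only if $B$ is a rational
multiple of $X_0$.
\item[(d)] \emph{Minimality.} Every component $C$ of $X_0$ satisfies
$K\cdot C\ge0$. (Otherwise $C^2<0$ by (b) and (c), and a component with
$K\cdot C<0$ and $C^2<0$ is a $(-1)$-curve \cite[Proposition 9.3.10]{liu}.)
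\end{itemize}

\subsection{Object}

Our aim is to show, under (1)--(3) alone, that $|mK|$ has no base point on $X$
when $m\ge2$.

\subsection{Observation}

The ring $R'=R[u]_{(t)}$ is a discrete valuation ring, faithfully flat over $R$,
with residue field $k(u)$. The scheme $X\otimes_RR'$ is regular, since its local
rings are local rings of $\mathbb A^1_X$. The components of $X_0$ stay integral
over $k(u)$ and keep their intersection numbers with $K$, so none becomes a
$(-1)$-curve. Cohomology commutes with this base change, so global generation and
the surjectivity of multiplication maps can be checked over $R'$. From now on we
therefore assume that \emph{$k$ is infinite}. In particular a $k$-vector space is
never a finite union of proper subspaces.

\section{Lemmas}

\begin{lm}\label{pos}
For every subcurve $B$ we have $2\chi(\oh_B(K))=K\cdot B-B^2>0$.
\end{lm}

\begin{proof}
The equality follows from (b). By (c) and (d), both $-B^2$ and $K\cdot B$ are
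nonnegative. If $B^2=0$, then $B$ is a positive rational multiple of $X_0$, so
$K\cdot B>0$.
\end{proof}

\begin{lm}\label{inj}
Let $L$ be a divisor on $X$, and let $I$ be either $\oh_X$ or the ideal of a
closed point. For $0\le Y\le X_0$ put $\F_Y=I\cdot\oh_Y(L)\subset\oh_Y(L)$.
Suppose that $B$ is a subcurve with
$$h^1(\F_{B-C})<h^1(\F_B)\quad\text{for every component $C$ of $B$.}$$
Then there is an injective map $\varphi\colon\F_B\to\omega_B$ whose cokernel has
finite support.
\end{lm}

\begin{proof}
For each component $C$, adjunction gives an exact sequence
$$0\longrightarrow\omega_{B-C}\longrightarrow\omega_B\longrightarrow
\omega_B|_C\longrightarrow0,$$
in which the first term is zero if $B=C$. Any map $\F_B\to\omega_{B-C}$ kills the
kernel of the surjection $\F_B\to\F_{B-C}$. Indeed, this is clear on the open set
where $I=\oh_X$, and $\omega_{B-C}$ has no nonzero subsheaf of finite support. By
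duality the subspace
$$\Hom(\F_B,\omega_{B-C})\subset\Hom(\F_B,\omega_B)$$
thus has dimension $h^1(\F_{B-C})$, while the whole space has dimension
$h^1(\F_B)$. Choose $\varphi$ outside these finitely many proper subspaces.

For each $C$ the induced map $\F_B\to\omega_B|_C$ is nonzero, and so it is nonzero
at the generic point $\eta$ of $C$. The stalks of $\F_B$ and $\omega_B$ at $\eta$
are free of rank one over the local ring $\oh_{B,\eta}$, so $\varphi_\eta$ is an
isomorphism. Hence the kernel and cokernel of $\varphi$ have finite support. The
kernel is zero because $B$ has no embedded points.
\end{proof}

\begin{lm}\label{van}
Let $Y$ be a subcurve and $L$ a divisor with $L\cdot B>(K+B)\cdot B$ for all
subcurves $B\le Y$. Then $H^1(Y,L)=0$. In particular $H^1(Y,mK)=0$ for every
subcurve $Y$ and every $m\ge2$.
\end{lm}

\begin{proof}
If not, take $B\le Y$ minimal with $H^1(B,L)\ne0$. Lemma \ref{inj} with $I=\oh_X$
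gives $\chi(\oh_B(L))\le\chi(\omega_B)$, that is, $L\cdot B\le(K+B)\cdot B$,
contrary to the hypothesis. For $L=mK$ the hypothesis holds by Lemma \ref{pos}
and (d).
\end{proof}

\section{Base Point Freeness}

\begin{tm}[Lee]\label{main}
For every $m\ge2$, the sheaf $\omega_{X/S}^{\otimes m}$ is generated by its
global sections.
\end{tm}

\begin{proof}
Put $L=mK$ and consider
$$0\longrightarrow\oh_X(L)\stackrel{t}{\longrightarrow}\oh_X(L)\longrightarrow
\oh_{X_0}(L)\longrightarrow0.$$
Since $H^1(X_0,L)=0$ by Lemma \ref{van}, Nakayama's lemma gives $H^1(X,L)=0$.
Therefore
\begin{equation}\label{lift}
H^0(X,mK)\otimes_Rk\cong H^0(X_0,mK)\qquad(m\ge2).
\end{equation}

Suppose that the base locus of $L$ is not empty. As $f$ is proper, it contains a
closed point $x$ of $X_0$. By (\ref{lift}), every section of $\oh_{X_0}(L)$
vanishes at $x$. Let $B$ be minimal among the subcurves through $x$ such that
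every section of $\oh_B(L)$ vanishes at $x$. We use the notation $\F_Y$ of Lemma
\ref{inj}, with $I$ the ideal of $x$.

\smallskip
\noindent{\bf Step 1.} \emph{There is an injection
$\varphi\colon\F_B\to\omega_B$.}

For a subcurve $Y$ through $x$, Lemma \ref{van} gives an exact sequence
\begin{equation}\label{ev}
H^0(Y,L)\longrightarrow\oh_X(L)\otimes k(x)\longrightarrow H^1(\F_Y)
\longrightarrow0.
\end{equation}
The first map is zero for $Y=B$, and by minimality it is nonzero for $Y<B$. So for
$Y<B$ we have
$$h^1(\F_Y)<[k(x):k]=h^1(\F_B).$$
This also holds when $x\notin Y$, since then $h^1(\F_Y)=h^1(Y,L)=0$. Lemma
\ref{inj} now provides $\varphi$.

\smallskip
\noindent{\bf Step 2.} \emph{The ring $k'=H^0(B,\oh_B)$ is a field.}

Let $a\in k'$ vanish at $x$. The sequence (\ref{ev}) for $Y=B$ is $k'$-linear, so
$a$ kills $H^1(\F_B)$. It then kills the dual module $\Hom(\F_B,\omega_B)$, and in
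particular $a\varphi=0$. As $\varphi$ is injective, $a\F_B=0$. Thus $a$ is zero on
$B\setminus\{x\}$, and $a=0$ because $B$ has no embedded points. Evaluation at $x$
therefore embeds the finite $k$-algebra $k'$ in $k(x)$, so $k'$ is a field.

\smallskip
\noindent{\bf Step 3.} \emph{Counting sections.}

All sections of $\oh_B(L)$ lie in $\F_B$, so Step 1 gives
$$mK\cdot B+\chi(\oh_B)=h^0(B,L)=h^0(\F_B)\le h^0(\omega_B)=[k':k]-\chi(\oh_B).$$
Since $m\ge2$ and $K\cdot B\ge0$, it follows that
$$2\chi(\oh_B(K))=2K\cdot B+2\chi(\oh_B)\le[k':k].$$
But $\chi(\oh_B(K))$ is positive by Lemma \ref{pos}. It is also divisible by
$[k':k]$, because the cohomology groups of $\oh_B(K)$ are vector spaces over $k'$.
This is a contradiction.
\end{proof}

Restricting to the special fiber and using (a), we get:

\begin{co}\label{fiber}
For $m\ge2$, the sheaf $\omega_{X_0}^{\otimes m}$ has no base point.\qed
\end{co}

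\section{Canonical Rings and the Pencil Trick}

We first recover Lee's bound $5$ from Castelnuovo's base point free pencil trick,
and then remove the generators of degree $5$. The second step is a concrete form
of the Koszul duality of \cite{green}, which is also the tool in \cite{konno} and
\cite{lee}. Write $A_m=H^0(X_0,mK)$, so that
$R(X_0,\omega_{X_0})=\bigoplus_{m\ge0}A_m$ is the canonical ring of $X_0$.

By Corollary \ref{fiber}, and since $k$ is infinite, some $s_1\in A_2$ is nonzero
at every generic point of $X_0$. For the same reason some $s_2\in A_2$ is nonzero
at each of the finitely many zeros of $s_1$. For every $m$ these two sections give
an exact sequence
$$0\longrightarrow\oh_{X_0}((m-4)K)\xrightarrow{(-s_2,\,s_1)}
\oh_{X_0}((m-2)K)^{\oplus2}\xrightarrow{(s_1,\,s_2)}\oh_{X_0}(mK)
\longrightarrow0.$$
Its connecting map $\delta_m\colon A_m\to H^1(X_0,(m-4)K)$ satisfies
\begin{equation}\label{ker}
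\ker\delta_m=s_1A_{m-2}+s_2A_{m-2}.
\end{equation}
By naturality, $\delta_{m+j}(vw)=v\,\delta_m(w)$ for $v\in A_j$ and $w\in A_m$.

\begin{pr}\label{five}
If $m\ge6$, then $A_m=A_2\cdot A_{m-2}$.
\end{pr}

\begin{proof}
The target of $\delta_m$ vanishes by Lemma \ref{van}, so this follows from
(\ref{ker}).
\end{proof}

In degree $5$ we need a third section. Write $X_0=rD$, where $r$ is the greatest
common divisor of the multiplicities of the components. By (c), $D\cdot B=0$ for
all subcurves $B$, and $B^2<0$ for all subcurves $B<D$. The next lemma is a
familiar property of $1$-connected curves (compare \cite[II.12]{bpv}).

\begin{lm}\label{unit}
For any integer $j$, a nonzero section of $\oh_D(-jD)$ has no zeros. In particular
$H^0(D,\oh_D)$ is a field.
\end{lm}

\begin{proof}
Let $C$ be a component of $D$. The kernel of the restriction
$H^0(D,-jD)\to H^0(C,-jD)$ is $H^0(D-C,-jD-C)$, which is dual to
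$H^1(D-C,K+(j+1)D)$. This group is zero by Lemma \ref{van}, because $B^2<0$ for all
subcurves $B\le D-C$. So a nonzero section stays nonzero on each integral curve
$C$. The line bundle has degree zero there, so the section has no zeros.
\end{proof}

\begin{lm}\label{third}
There is $s_3\in A_2$ such that $s_1,s_2,s_3$ are linearly independent over the
ring $A_0=H^0(X_0,\oh_{X_0})$.
\end{lm}

\begin{proof}
Let $k'$ be the field $H^0(D,\oh_D)$. The restrictions of $s_1$ and $s_2$ to $D$
are independent over $k'$, since they have no common zero and $K\cdot D>0$. By
Lemmas \ref{van} and \ref{pos},
$$h^0(D,2K)=\tfrac32K\cdot D=3\chi(\oh_D(K))\ge3[k':k].$$
The same lemmas give $H^1(X_0-D,2K-D)=0$, so $A_2\to H^0(D,2K)$ is onto. We can
therefore choose $s_3\in A_2$ with $s_1|_D,s_2|_D,s_3|_D$ independent over $k'$.

Suppose that $\sum a_is_i=0$ with $a_i\in A_0$ not all zero. Let $j$, with
$0\le j<r$, be the largest integer such that all the $a_i$ vanish on $jD$. Their
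classes $\bar a_i$ are sections of
$$\oh_X(-jD)/\oh_X(-(j+1)D)=\oh_D(-jD).$$
They are not all zero, and $\sum\bar a_i\,s_i|_D=0$. By Lemma \ref{unit} we may
divide this relation by a nonzero $\bar a_i$. The result is a nontrivial relation
with coefficients in $k'$, against the choice of $s_3$.
\end{proof}

\begin{tm}\label{four}
We have $A_m=A_2\cdot A_{m-2}$ for all $m\ge5$. Hence $R(X_0,\omega_{X_0})$ has a
system of generators of degree at most $4$.
\end{tm}

\begin{proof}
By Proposition \ref{five} only $m=5$ remains. Put
$e=\delta_2(s_3)\in H^1(X_0,-2K)$. Since $\omega_{X_0}\cong\oh_{X_0}(K)$, the maps
$$A_0\stackrel{e}{\longrightarrow}H^1(X_0,-2K)\qquad\text{and}\qquad
A_3\stackrel{e}{\longrightarrow}H^1(X_0,K)$$
are dual to each other: both express the bilinear form
$(a,v)\mapsto\operatorname{tr}(ave)$ on $A_0\times A_3$, where
$\operatorname{tr}\colon H^1(X_0,K)\to k$ is the trace. If $ae=\delta_2(as_3)$ is
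zero, then $as_3\in s_1A_0+s_2A_0$ by (\ref{ker}), and $a=0$ by Lemma \ref{third}.
So the first map is injective and the second is surjective.

Given $w\in A_5$, we can thus find $v\in A_3$ with
$\delta_5(w)=ve=\delta_5(vs_3)$. Then $w-vs_3\in s_1A_3+s_2A_3$ by (\ref{ker}).
\end{proof}

\begin{co}\label{rel}
The relative canonical ring $\mathcal R(f)$ has a system of generators of degree
at most $4$.
\end{co}

\begin{proof}
For $m\ge5$ the map $H^0(X,2K)\otimes_RH^0(X,(m-2)K)\to H^0(X,mK)$ is onto modulo
$t$, by (\ref{lift}) and Theorem \ref{four}. By Nakayama's lemma it is onto.
\end{proof}

\section{Remarks}

\subsection{}

The proof of Theorem \ref{main} gives a form of the Catanese--Franciosi criterion
that needs no hypothesis on $k$. Let $Y$ be a subcurve and $L$ a divisor with
$H^1(Y,L)=0$. If $L\cdot B\ge2h^1(\oh_B)$ for every subcurve $B\le Y$ such that
$H^0(\oh_B)$ is a field, then $\oh_Y(L)$ is globally generated. Indeed,
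$H^1(B,L)=0$ for all $B\le Y$, so the three steps apply to any base point. They
produce such a $B$ with $L\cdot B\le2h^1(\oh_B)-h^0(\oh_B)$.

\subsection{}

Lee obtained the bound $4$ when $X_0$ is $1$-connected, so Theorem \ref{four}
improves on \cite{lee} for multiple fibers. Over $\mathbb C$, Konno \cite{konno}
goes further and identifies the fibers which need a generator of degree $4$; they
are certain multiple fibers. We have not attempted such a description over an
imperfect field.

\begin{thebibliography}{9}

\bibitem{bpv} W.~Barth, C.~Peters and A.~Van de Ven, \emph{Compact Complex
Surfaces}, Springer, 1984.

\bibitem{cf} F.~Catanese and M.~Franciosi, \emph{Divisors of small genus on
algebraic surfaces and projective embeddings}, Israel Math. Conf. Proc. {\bf 9}
(1996), 109--140.

\bibitem{cfhr} F.~Catanese, M.~Franciosi, K.~Hulek and M.~Reid, \emph{Embeddings
of curves and surfaces}, Nagoya Math. J. {\bf 154} (1999), 185--220;
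arXiv:alg-geom/9607021.

\bibitem{green} M.~Green, \emph{Koszul cohomology and the geometry of projective
varieties}, J. Differential Geom. {\bf 19} (1984), 125--171.

\bibitem{gu} Y.~Gu, \emph{On pluri-canonical systems of arithmetic surfaces},
arXiv:1409.0382.

\bibitem{konno} K.~Konno, \emph{1-2-3 theorem for curves on algebraic surfaces},
J. Reine Angew. Math. {\bf 533} (2001), 171--205.

\bibitem{lee} J.~Lee, \emph{Relative canonical sheaves of a family of curves},
arXiv:math/0211274.

\bibitem{liu} Q.~Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford
University Press, 2002.

\end{thebibliography}

\end{document}
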